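# Density estimates for degenerate phase transitions without barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the density estimate of Dipierro, Farina, Giacomin and Valdinoci for nonlocal phase transitions with a degenerate double-well potential. The only competitor is the minimizer itself, truncated at a constant level inside a ball. The level is the point where a line of suitable slope touches the potential from below. The proof needs no growth, monotonicity or differentiability assumption at the well.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open, $p>1$ and $0<s<1$. Put $\sigma=sp$ and $k(x,y)=|x-y|^{-n-\sigma}$. For measurable $u:\mathbb R^n\to[-1,1]$, let

$$
\mathcal E(u,\Omega)=\frac12\iint_{\Omega\times\Omega}|u(x)-u(y)|^p\,k+\iint_{\Omega\times\Omega^c}|u(x)-u(y)|^p\,k+\int_\Omega W(u).
$$

We use only the following property of a *minimizer* $u$ in $\Omega$. For every ball $B\Subset\Omega$, the energy $\mathcal E(u,B)$ is finite, and $\mathcal E(u,B)\le\mathcal E(v,B)$ for every measurable $v:\mathbb R^n\to[-1,1]$ that equals $u$ outside $B$. Minimizers in the sense of [4] have this property, because the terms of $\mathcal E(\cdot,\Omega)$ absent from $\mathcal E(\cdot,B)$ involve only values outside $B$.

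The following is the main theorem of [4] (Theorem 1.3 there), with a slightly stronger conclusion.

**Theorem A.** *Let $sp<1$ and $m\ge p$. Let $W\in C^1([-1,1])$ satisfy*

$$
\lambda\mathbf 1_{\{t\le\theta\}}(1+t)^m\le W(t)\le\Lambda(1+t)^m\ \text{ on }[-1,1],\qquad W'(t)\ge c_1(1+t)^{m-1}\ \text{ on }(-1,-1+q),
$$

*where $\lambda,\Lambda,c_1>0$, $\theta\in(-1,1)$ and $q\in(0,1+\theta]\cap(0,1)$. Let $\theta_1,\theta_2\in(-1,\theta]$, and let $\theta_*$ and $\theta^*$ be the minimum and maximum of $\{\theta_1,\theta_2,-1+q\}$.*

*Suppose that $u$ is a minimizer in $\Omega\supset B_{r_0}$ and $|B_{r_0}\cap\{u>\theta_1\}|>c_0>0$. Then, for every $r\ge r_0$ with $B_r\subset\Omega$,*

$$
(1+\theta_*)^{-m}\int_{B_r\cap\{\theta_*<u\le\theta^*\}}|1+u|^m+|B_r\cap\{u>\theta_2\}|\ge\tilde c\,r^n,
$$

*where $\tilde c\in(0,1)$ depends only on $n,s,p,m,c_1,\theta_*,r_0,c_0$.*

In [4] the conclusion requires $r\ge R^*$ for some $R^*\ge r_0$ and $B_{3r/2}\subset\Omega$, and $\tilde c$ also depends on $\Lambda$.

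### Previous results

Density estimates for phase transitions go back to Caffarelli and Córdoba [2]. Savin and Valdinoci proved the nonlocal version for $p=m=2$ in [8, 9]. Dipierro, Farina, Giacomin and Valdinoci treated $p>1$, $m\ge p$ and $sp<1$ in [4], and all $s\in(0,1)$ in [5]. For local energies with degenerate wells, see Dipierro–Farina–Valdinoci [6], Savin–Zhang [10], Zhang [11] and [5]. All these results assume power-like behaviour of $W$ at the well.

The proof in [4] follows [8]. It combines the fractional Sobolev inequality and an iteration lemma from [9] with a radial barrier satisfying $-(-\Delta)^s_pw\le\tau(1+w)^{m-1}$. Constructing the barrier takes Section 3 and the long appendix of [4]. I know of no earlier proof of Theorem A that avoids such a barrier.

### What is new

Our proof uses no barrier, no fractional $p$-Laplacian, no Sobolev inequality and no result from the papers above. It treats all $p$ at once, and it gives a more general statement.

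**Theorem 1.** *Let $sp<1$ and $-1<\alpha\le\beta<1$. Let $W:[-1,1]\to[0,\infty)$ be bounded and lower semicontinuous, with $W(-1)=0$ and $W>0$ on $(-1,\beta]$. Fix a function $\omega>0$ such that $W\ge\omega(\eta)$ on $[-1+\eta,\beta]$ for each $\eta\in(0,1+\beta]$.*

*Suppose that $u$ is a minimizer in $\Omega\supset B_{r_0}$ and $|B_{r_0}\cap\{u>\alpha\}|\ge c_0>0$. Then*

$$
|B_r\cap\{u>\beta\}|\ge c\,r^n\qquad\text{whenever } r\ge R\text{ and }B_r\subset\Omega,
$$

*where $c=c(n,s,p,\alpha)>0$ and $R=R(n,s,p,\alpha,\omega,r_0,c_0)$.*

Thus the well may be infinitely flat, and $W$ may oscillate near it.

The new idea is to truncate $u$ at scale $r$ at a level $a_r$ that minimizes $W(t)-Cr^{-\sigma}t$ near the well. We show that if the mean of $(u-a_r)_+$ over $B_r$ is small, then it drops by at least a factor of two when $r$ is halved.

The other ingredients are classical. Truncation at constant levels is De Giorgi's device, and it is used for local phase transitions in [11]. Cutting sharply along a sphere and averaging over its radius comes from the density estimate for nonlocal minimal surfaces in [3]. Inequality (6) below is a variant of the kernel estimate behind the Sobolev inequality in [8]. A linear tilt of $W$ appears in [10], where it is used to build a supersolution.

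Section 2 contains the complete proofs of Theorems 1 and A. Section 3, which is not needed for them, extends Theorem 1 to $sp\ge1$ and to the local energy.

## 2. Proofs of Theorems 1 and A

We first prove Theorem 1. Replace $u$ by $1+u$ and shift $W$ accordingly. Then $0\le u\le2$ and $W(0)=0$, and the two levels become $\delta=1+\alpha$ and $\delta'=1+\beta$. Throughout, $r$ denotes a radius with $B_r\subset\Omega$.

### Step 1. Truncation

**Claim.** *There is $A=A(n,s,p)>0$ with the following property. If $a\in[0,2]$ and $f=(u-a)_+$, then for some $\rho\in(r/2,r)$,*

$$
Q(\rho):=\frac12\iint_{B_\rho\times B_\rho}|f(x)-f(y)|^p\,k+\int_{B_\rho\cap\{u>a\}}\big(W(u)-W(a)\big)\le Ar^{-\sigma}\int_{B_r}f. \tag{1}
$$

For $\rho\in(r/2,r)$, let $v=\min\{u,a\}=u-f$ in $B_\rho$, and $v=u$ elsewhere. If $x,y\in B_\rho$, the increments of $v$ and $f$ have the same sign and add up to that of $u$. Hence

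$$
|v(x)-v(y)|^p\le|u(x)-u(y)|^p-|f(x)-f(y)|^p.
$$

If $x\in B_\rho$ and $y\notin B_\rho$, the Lipschitz bound for $|t|^p$ on $[-2,2]$ gives

$$
|v(x)-v(y)|^p\le|u(x)-u(y)|^p+p2^{p-1}f(x).
$$

Inserting these bounds in $\mathcal E(u,B_\rho)\le\mathcal E(v,B_\rho)$, we obtain, with $C=C(n,s,p)$,

$$
Q(\rho)\le p2^{p-1}\int_{B_\rho}f(x)\int_{B_\rho^c}k(x,y)\,dy\,dx\le C\int_{B_\rho}\frac{f(x)}{(\rho-|x|)^{\sigma}}\,dx.
$$

Since $\sigma<1$, Fubini's theorem shows that the mean of the right side over $\rho\in(r/2,r)$ is at most $\frac{2C}{1-\sigma}r^{-\sigma}\int_{B_r}f$. This proves (1).

### Step 2. Choice of the level

Put $\mu_r=2^{n+1}Ar^{-\sigma}$, and let

$$
a_r\ \text{ be a minimum point of }\ t\mapsto W(t)-\mu_rt\ \text{ on }[0,\delta].
$$

Comparison with $t=0$ gives $W(a_r)\le\mu_ra_r$. We record three properties.

First,

$$
W(t)-W(a_r)\ge\mu_r(t-a_r)-2\mu_r\mathbf 1_{\{t>\delta\}}\qquad\text{for }0\le t\le2. \tag{2}
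$$

For $t\le\delta$ this is the definition of $a_r$. For $t>\delta$ the left side is at least $-\mu_ra_r$, and the right side is at most $-\mu_ra_r$.

Second, adding the inequalities that compare $a_r$ and $a_{r/2}$ with each other gives $(\mu_{r/2}-\mu_r)(a_{r/2}-a_r)\ge0$. Thus

$$
a_{r/2}\ge a_r. \tag{3}
$$

Third, fix $r_1\ge r_0$ with $2\mu_{r_1}<\omega(\delta/2)$. Since $W(a_r)\le2\mu_r$,

$$
a_r<\delta/2\qquad\text{for }r\ge r_1. \tag{4}
$$

### Step 3. Decay

Define

$$
G(r)=\frac1{|B_r|}\int_{B_r}(u-a_r)_+ .
$$

**Claim.** *There is $\varepsilon=\varepsilon(n,s,p,\delta)\in(0,\delta)$ such that*

$$
r\ge r_1\ \text{ and }\ G(r)\le\varepsilon\quad\Longrightarrow\quad G(r/2)\le\tfrac12G(r). \tag{5}
$$

Set $\varepsilon=\kappa^n\delta/4$, where $\kappa\in(0,\frac12]$ is chosen below. Take $f$ and $\rho$ from Step 1 with $a=a_r$, and let $E=B_\rho\cap\{u>\delta\}$.

Each $x\in E$ lies in some ball $D\subset B_\rho$ of radius $\kappa r$. The mean of $f$ over $D$ is at most $\kappa^{-n}G(r)\le\delta/4$, whereas $f(x)\ge\delta/2$ by (4). By Jensen's inequality,

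$$
\int_D|f(x)-f(y)|^p\,k(x,y)\,dy\ge\frac{|D|}{(2\kappa r)^{n+\sigma}}\Big(\frac\delta4\Big)^p=\frac{|B_1|(\delta/4)^p}{2^{n+\sigma}\kappa^\sigma}\,r^{-\sigma}. \tag{6}
$$

Fix $\kappa=\kappa(n,s,p,\delta)$ so small that the right side is at least $4\mu_r=2^{n+3}Ar^{-\sigma}$.

Integrating (6) over $x\in E$ shows that the first term of $Q(\rho)$ is at least $2\mu_r|E|$. By (2), the second term is at least $\mu_r\int_{B_\rho}f-2\mu_r|E|$. Therefore (1) gives

$$
\mu_r\int_{B_{r/2}}f\le Q(\rho)\le2^{-n-1}\mu_r\int_{B_r}f. \tag{7}
$$

By (3) we have $(u-a_{r/2})_+\le f$, and (5) follows.

### Step 4. Conclusion

Suppose that $r\ge r_1$ and $G(r)\le\varepsilon$. Apply (5) repeatedly, until the radius reaches $t=2^{-j}r\in[r_1,2r_1)$. By (4) and the hypothesis on $B_{r_0}$,

$$
\frac{\delta c_0}{2|B_{2r_1}|}\le G(t)\le2^{-j}\varepsilon\le\frac{2r_1\varepsilon}{r}.
$$

This bounds $r$. Hence $G(r)>\varepsilon$ for all large $r$.

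Since $W\ge\omega(\varepsilon/2)$ on $[\varepsilon/2,\delta']$, we have the pointwise bound

$$
u\le\frac\varepsilon2+\frac{2W(u)}{\omega(\varepsilon/2)}+2\cdot\mathbf 1_{\{u>\delta'\}}.
$$

Also, (1) with $a=0$ gives $\int_{B_{r/2}}W(u)\le\mu_r|B_{r/2}|$. Averaging the pointwise bound over $B_{r/2}$, we get for large $r$

$$
\varepsilon<G(r/2)\le\frac\varepsilon2+\frac{2\mu_r}{\omega(\varepsilon/2)}+\frac{2\,|B_r\cap\{u>\delta'\}|}{|B_{r/2}|}.
$$

The middle term on the right is at most $\varepsilon/4$ for large $r$, and then

$$
|B_r\cap\{u>\delta'\}|\ge\frac\varepsilon8\,|B_{r/2}|.
$$

Each threshold for $r$ depends only on $n,s,p,\delta,\omega,r_0,c_0$. This proves Theorem 1. ∎

### Proof of Theorem A

Return to the original normalization. The hypotheses give $W\ge0$ and $W(-1)=0$. Integrating the bound on $W'$ gives $W(t)\ge\frac{c_1}m(1+t)^m$ on $[-1,\theta_*]$. Since $\theta_*\le\theta_1$, Theorem 1 applies with $\alpha=\beta=\theta_*$ and $\omega(\eta)=c_1\eta^m/m$.

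Thus $|B_r\cap\{u>\theta_*\}|\ge cr^n$ for $r\ge R$. For $r_0\le r\le R$, the same measure is at least $c_0\ge c_0R^{-n}r^n$. Finally, since $\theta_2\le\theta^*$,

$$
\mathbf 1_{\{u>\theta_*\}}\le(1+\theta_*)^{-m}|1+u|^m\,\mathbf 1_{\{\theta_*<u\le\theta^*\}}+\mathbf 1_{\{u>\theta_2\}}.
$$

Integrating over $B_r$ proves Theorem A with $\tilde c=\min\{c,\,c_0R^{-n},\,1/2\}$. ∎

## 3. Complement: the remaining exponents

**Theorem 2.** *Theorem 1 also holds for $1/p\le s<1$, and for minimizers $u:\Omega\to[-1,1]$ of the local energy $\int(|\nabla u|^p+W(u))$, if $c$ and $R$ are also allowed to depend on $W$.*

We make no claim about uniformity as $s\to1$, approximate minimizers, or $x$-dependent potentials. For these, see [5, 6, 10, 11].

*Proof.* We keep the notation of Steps 1–4. Let $L(r)=\log r$ if $\sigma=1$, and let $L(r)=1$ if $\sigma>1$ or the energy is local. Write $I$ for the first term of $Q(\rho)$; in the local case this term is $\int_{B_\rho}|\nabla f|^p$. We take $r\ge8$. Constants $c,C$ may depend on $n,s,p,\delta,W$, but not on $r$, $a$ or $\kappa$.

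**Replacement for Step 1.** We prove (1) with $L(r)/r$ in place of $r^{-\sigma}$, and with $A$ now depending also on $\sup W$. For $\rho\in(r/2,3r/4)$ let

$$
w(x)=a+(|x|-\rho)_+,\qquad v=\min\{u,w\}.
$$

Then $v=u$ outside $B_{\rho+2}\Subset B_r$. Moreover

$$
N_\rho:=\{v<u\}\setminus B_\rho=\{x:\rho\le|x|<\rho+f(x)\},\qquad\int_{r/2}^{3r/4}|N_\rho|\,d\rho\le\int_{B_r}f.
$$

In the local case, minimality gives $Q(\rho)\le(1+\sup W)|N_\rho|$, and averaging in $\rho$ proves the claim.

In the nonlocal case, pairs in $B_\rho\times B_\rho$ are treated as before. Consider any other pair with $|v(x)-v(y)|>|u(x)-u(y)|$, labelled so that $v(x)<v(y)$. Since $v\le u$, we must have $v(x)=w(x)<u(x)$. Hence

$$
v(y)-v(x)\le d:=\min\{2,|x-y|\}.
$$

There are two possibilities.

- If $x\in N_\rho$, the $p$-th power of the increment grows by at most $d^p$, and $\int d^pk\,dy\le C$.
- Otherwise $|x|<\rho\le|y|$. The absolute value of the increment grows by at most $u(x)-v(x)=f(x)$, so its $p$-th power grows by at most $pd^{p-1}f(x)$.

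Minimality therefore gives

$$
Q(\rho)\le C|N_\rho|+p\iint_{\{|x|<\rho\le|y|\}}f(x)\,d^{p-1}k.
$$

For fixed $x,y$, the radii $\rho<r$ with $|x|<\rho\le|y|$ form a set of length at most $\min\{r,|x-y|\}$. Since $1\le\sigma<p$,

$$
\int_{\mathbb R^n}\frac{\min\{2,|z|\}^{p-1}\min\{r,|z|\}}{|z|^{n+\sigma}}\,dz\le CL(r).
$$

Averaging in $\rho$ again proves the claim.

Now put $\mu_r=2^{n+1}AL(r)/r$. This decreases strictly to $0$ on $[4,\infty)$, so Step 2 is unchanged.

**Replacement for Step 3.** Let $\omega_0=\omega(\delta/2)$, and require $r_1\ge\max\{8,\kappa^{-2}\}$ and $4\mu_{r_1}\le\omega_0$. Assume the hypotheses of (5), take $f,\rho,E$ as before, and put

$$
S=B_\rho\cap\{\delta/2<u\le\delta\},\qquad P=I+\tfrac12\omega_0|S|.
$$

On $S$ we have $W(u)-W(a_r)-\mu_rf\ge\omega_0-2\mu_r\ge\omega_0/2$. Together with (2), this gives

$$
Q(\rho)\ge\mu_r\int_{B_\rho}f+P-2\mu_r|E|.
$$

So (7), and hence (5), follow for small $\kappa$ once we prove

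$$
P\ge\frac{c\,L(r)}{\kappa r}\,|E|. \tag{8}
$$

For this we combine the Modica–Mortola trick [7] with a subadditivity argument as in [1]. Set

$$
h=\min\{1,(2u/\delta-1)_+\},\qquad T(t)=t^{-n-1}\iint_{\{x,y\in B_\rho,\ |x-y|<t\}}|h(x)-h(y)|.
$$

By (4), $h\le2f/\delta$ and $|h(x)-h(y)|\le\frac2\delta|f(x)-f(y)|$. We have $h=1$ on $E$, and $h$ has mean at most $1/2$ on each ball $D$ of Step 3. Hence $T(\ell)\ge c|E|/\ell$, where $\ell=2\kappa r$.

In the local case, integration along segments gives

$$
T(\ell)\le C\int_{B_\rho}|\nabla h|\le C\int_S(|\nabla f|^p+1)\le CP,
$$

which proves (8).

In the nonlocal case, the triangle inequality through the midpoint of $x$ and $y$ gives $T(2t)\le T(t)$. So $T(t)\ge c|E|/\ell$ for every $t$ in

$$
\mathcal T=\{2^{-j}\ell:j=0,1,\dots\}\cap[1,\infty).
$$

The kernel $J(z)=\sum_{t\in\mathcal T}t^{-n-\sigma}\mathbf 1_{\{|z|<t\}}$ satisfies $J(z)\le2|z|^{-n-\sigma}$ and $\int J\le C$. Since $h\in\{0,1\}$ on $B_\rho\setminus S$, for $x,y\in B_\rho$ we have

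$$
|h(x)-h(y)|\le|h(x)-h(y)|^p+\mathbf 1_S(x)+\mathbf 1_S(y).
$$

Multiplying by $J(x-y)$ and integrating over $B_\rho\times B_\rho$ yields

$$
CP\ge\sum_{t\in\mathcal T}t^{1-\sigma}T(t)\ge\frac{c|E|}{\ell}\sum_{t\in\mathcal T}t^{1-\sigma}.
$$

Because $\ell\ge\sqrt r$, the set $\mathcal T$ has at least $\frac12\log r$ elements, and one of them lies in $[1,2)$. The last sum is therefore at least $cL(r)$, which proves (8).

Step 4 now applies without change. ∎
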